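\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1in]{geometry}

\newcommand{\tv}{\widetilde{v}}
\newcommand{\tSi}{\widetilde{\Sigma}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\nabb}{\slashed{\nabla}}
\newcommand{\dvol}{\,d\mathrm{vol}}
\newcommand{\pa}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of large data decay for defocusing semilinear waves on Schwarzschild spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
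\maketitle

\begin{abstract}
Mei, Wei and Yang proved that large solutions of $\Box_g\phi=|\phi|^{p-1}\phi$ on a Schwarzschild black hole decay like $t^{-1+\ep}$ when $\frac{1+\sqrt{17}}{2}<p<5$. We give a shorter proof of their theorem. It commutes only with rotations, uses one decay argument for all $p$ in this range, and replaces the local energy estimate with logarithmic loss by an integration by parts. Apart from standard facts, its only input is the Strichartz estimate of Marzuola-Metcalfe-Tataru-Tohaneanu. An explicit multiplier also lowers the threshold on $p$ for integrated local energy decay from about $1.52$ to $21-8\sqrt6\approx1.40$.
\end{abstract}

\section{Introduction}

We consider real solutions, of arbitrary size, to the defocusing wave equation
\begin{equation}\label{eq:main}
\Box_g\phi=|\phi|^{p-1}\phi,\qquad 1<p<5,
\end{equation}
on a Schwarzschild black hole of mass $M>0$, whose exterior carries the metric
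\[
g=-D\,dt^2+D^{-1}dr^2+r^2d\om^2,\qquad D=1-\frac{2M}{r}.
\]

Linear waves on this background are bounded by the work of Kay-Wald \cite{KW}, and they decay polynomially by that of Blue-Sterbenz \cite{BSt} and Dafermos-Rodnianski \cite{DR1,DR2}. Global Strichartz estimates are due to Marzuola-Metcalfe-Tataru-Tohaneanu \cite{MMTT}. For large nonlinear waves, Blue-Soffer \cite{BS1} obtained a spacetime bound for a variant of \eqref{eq:main} with a radial weight in the nonlinearity. Following the flat space theory of Yang \cite{Y}, Mei-Wei-Yang \cite{MWY} proved pointwise decay for \eqref{eq:main} when $\frac{1+\sqrt{17}}{2}<p<5$. Their recent paper \cite{MWY2} finds the sharp rates and takes the theorem of \cite{MWY} as an input. Our aim is a simpler proof of that theorem.

\subsection{Coordinates}
Let
\[
r^*=r-3M+2M\ln\frac{r-2M}{M},\qquad u=\frac{t-r^*}{2},\qquad v=\frac{t+r^*}{2}.
\]
As in \cite{MMTT,MWY}, put $\tv=2v-\lambda(r)$. Here $\lambda$ is a fixed smooth function with $\lambda'>0$, $2-D\lambda'>0$ and $\lambda\geq r^*$, and $\lambda=r^*$ for $r\geq\frac52M$. The coordinates $(\tv,r,\om)$ are regular across the horizon and the level sets of $\tv$ are spacelike. The volume form is $d\mathrm{vol}=dx\,d\tv$ with $dx=r^2dr\,d\om$. We work in
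\[
\cM=\{\tv\geq0,\ r\geq r_0\},
\]
where, again as in \cite{MWY}, $r_0<2M$ is sufficiently close to $2M$.

\subsection{Foliation and energies}
Let $\tSi_s=\cM\cap\{\tv=s\}$, and let $\nabb=r^{-1}\nabla_\om$ be the angular gradient. With $|\pa\psi|^2=|\pa_{\tv}\psi|^2+|\pa_r\psi|^2+|\nabb\psi|^2$, the energy and the local energy density are
\begin{align*}
E[\psi](s)&=\int_{\tSi_s}\Big(|\pa\psi|^2+\frac{|\psi|^2}{r^2}\Big)dx,\\
\cW[\psi]&=\frac{|\pa_r\psi|^2}{r^2}+\Big(1-\frac{3M}{r}\Big)^2\Big(\frac{|\pa_{\tv}\psi|^2}{r^2}+\frac{|\nabb\psi|^2}{r}\Big)+\frac{|\psi|^2}{r^4}.
\end{align*}
For vector valued $\psi$, quadratic expressions are summed over the components. We write $\Om_1,\Om_2,\Om_3$ for the rotations, and $\Om^{\leq k}\psi$ for the vector of all derivatives of $\psi$ of order at most $k$ in these fields. The data are measured by
\[
\cE_0=E[\phi](0)+p\int_{\tSi_0}|\phi|^{p+1}dx,\qquad \cE_k=E[\Om^{\leq k}\phi](0),\quad k=1,2.
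\]

\subsection{The main theorem}
Fix $R\geq5M$, and prescribe on $\tSi_0$ smooth data supported in $\{r\leq R\}$. The solution is global (see \cite[\S1.3]{MWY}) and has compact support on each slice. By standard local theory it is continuous in $\tv$ with values in $H^2$, and in $H^3$ if $p>2$, with one derivative less for $\pa_{\tv}\phi$. We write multiplier identities for smooth functions; they extend to finite energy solutions by approximation.

\begin{thm}\label{thm}
The solution $\phi$ of \eqref{eq:main} has the following properties.
\begin{itemize}
\item[(1)] If $21-8\sqrt6<p<5$, then, with $C$ depending only on $p$ and $M$,
\[
\iint_{\cM}\Big(\cW[\phi]+\frac pr|\phi|^{p+1}\Big)\dvol\leq C\cE_0 .
\]
\item[(2)] If $\frac{1+\sqrt{17}}{2}<p<5$, there is $k_0\in(1,2)$ such that, with $C$ depending only on $p,M,R,\cE_0$,
\[
\iint_{\cM}|\phi|^{k_0(p-1)}\dvol\leq C .
\]
\item[(3)] If $\frac{1+\sqrt{17}}{2}<p<5$ and $1<\ga<2$, then, with $C$ depending only on $\ga,p,M,R,\cE_0$,
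\[
|\phi|\leq C(1+\cE_1)^C\sqrt{\cE_2}\cdot
\begin{cases}
(1+\tv)^{-\frac\ga2}, & r_0\leq r\leq5M,\\
(rv)^{-\frac12}(1+|u|)^{-\frac{\ga-1}{2}}, & r>5M.
\end{cases}
\]
\end{itemize}
\end{thm}

\begin{Remark}
This contains \cite[Theorem 1]{MWY}. There $\cE_1$ is taken to be at least $1$, and the data are supported within the radius $R$ that defines the foliation, on which the constants also depend.
\end{Remark}

\begin{Remark}
The statement is slightly stronger in two respects. In \cite{MWY}, part (1) requires $p>p_0\approx1.52$, and the energies $\cE_1,\cE_2$ also contain commutations with $\pa_{\tv}$.
\end{Remark}

\subsection{Comments on the proof}
The proof in \cite{MWY} takes three results from \cite{MMTT}: a Morawetz multiplier, a local energy estimate with logarithmic loss, and the Strichartz estimate. The last two are transferred to a foliation by outgoing cones. A first decay argument for $\phi$ then controls the potential $|\phi|^{p-1}$, the second derivatives are shown to grow at most polynomially, and a second decay argument treats the first derivatives. Several steps split into cases at $p=3$.

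Of the three results we keep only the Strichartz estimate, and only on the original foliation. This is made possible by four observations.
\begin{enumerate}
\item The multiplier $(1-\frac{3M}{r})\pa_{r^*}$, with one rational correction, gives part (1). Its positivity comes down to the signs of two quadratic polynomials (Proposition \ref{prop:ILE}).
\item The potential need not be shown to decay in time. The $r$-weighted estimate for $\phi$ directly gives a bound on the outgoing cones that is integrable in retarded time (Proposition \ref{prop:cone}). This one bound proves part (2) and controls the potential in the commuted $r$-weighted estimates. It removes the first decay argument and the cases in $p$.
\item If we commute only with rotations, the quadratic term $|\phi|^{p-2}|\Om\phi|^2$ is dominated, in $L^2$ of each sphere, by the principal term $|\phi|^{p-1}\Om^2\phi$ (Lemma \ref{lem:comm}). Thus $\phi$, $\Om\phi$ and $\Om^2\phi$ obey the same linear inequality, and their energies are uniformly bounded.
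\item Given this uniform bound, one integration by parts in $r$ handles the photon sphere (Lemma \ref{lem:trap}). Decay then follows by applying the global energy estimate to a cutoff of the solution.
\end{enumerate}

The outline, in which a spacetime bound for $\phi$ feeds the Strichartz estimate and the $r$-weighted method of \cite{DR2} gives decay, is that of \cite{MWY}. So are the subdivision argument in Proposition \ref{prop:lin}, the use of Gagliardo-Nirenberg inequalities along cones, and the use of a spare factor $r^{-\ep}$ to keep the dependence on $\cE_1$ polynomial. We combine the Morawetz current with the red shift of \cite{DR1}, and treat its boundary terms, as in \cite{MMTT}. Repairing a simple multiplier by a Hardy inequality is a known device; see Andersson-Blue \cite{AB} and Holzegel-Mavrogiannis-Velozo Ruiz \cite{HMV}. The inequality in Lemma \ref{lem:comm} is of a type studied by Ka{\l}amajska-Peszek \cite{KP}. For linear waves, the exchange of one angular derivative for two powers of time in the energy appears in \cite{BSt}, and Lemma \ref{lem:trap} is an elementary relative of the phase space estimates of \cite{BS2}. Dyadic localization of local energy estimates is used, for example, in \cite{MTT}.

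By scaling we take $M=1$ from now on. Implicit constants depend only on $p$ up to the end of Section \ref{sec:ILE} (and on the exponents in Proposition \ref{prop:Str}). Afterwards they may also depend on $\ga$, $R$ and $\cE_0$. The letter $K$ stands for a power $(1+\cE_1)^C$, whose exponent may grow from line to line.

\section{The vector field method and the Strichartz estimate}

We use the vector fields
\[
T=\pa_{\tv},\qquad Y=\lambda'T-\pa_r,\qquad \pa_*=\nabla r=T-DY .
\]
They are smooth across the horizon, and $\pa_*=\pa_{r^*}$ in the exterior. The field $Y$ is null and future directed, $g(T,Y)=-1$, and
\[
\pa^\alpha\psi\,\pa_\alpha\psi=-2\,T\psi\,Y\psi+D(Y\psi)^2+|\nabb\psi|^2 .
\]
Suppose that
\begin{equation}\label{eq:gen}
\Box_g\psi=\kappa|\psi|^{p-1}\psi+F,\qquad \kappa\in\{0,1\},
\end{equation}
and put $G=\frac{\kappa}{p+1}|\psi|^{p+1}$. For a vector field $X$ and a function $q$, define
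\[
\mathbb T_{\alpha\beta}=\pa_\alpha\psi\,\pa_\beta\psi-g_{\alpha\beta}\Big(\frac12\pa^\nu\psi\,\pa_\nu\psi+G\Big),\qquad
P_\alpha[X,q]=\mathbb T_{\alpha\beta}X^\beta+q\psi\,\pa_\alpha\psi-\frac12\psi^2\pa_\alpha q .
\]
Then
\begin{equation}\label{eq:div}
\begin{split}
\Div P[X,q]={}&\nabla_\alpha X_\beta\,\pa^\alpha\psi\,\pa^\beta\psi+\Big(q-\frac12\Div X\Big)\pa^\alpha\psi\,\pa_\alpha\psi-\frac12(\Box_gq)\psi^2\\
&+\big((p+1)q-\Div X\big)G+F(X\psi+q\psi).
\end{split}
\end{equation}
In particular, for a function $z(r)$,
\begin{equation}\label{eq:lag}
\Div P[0,-Dz]=z\big((T\psi)^2-(\pa_*\psi)^2-D|\nabb\psi|^2\big)+\frac12\Box_g(Dz)\psi^2-Dz\,\psi\,\Box_g\psi .
\end{equation}

Norms with the subscript $\om$ are taken on the unit sphere. We need one trace inequality.

\begin{Lem}
For a function $\psi(r,\om)$,
\begin{equation}\label{eq:trace}
\Big|\frac{d}{dr}\|\psi\|_{L^4_\om}^2\Big|\les\|\pa_r\psi\|_{L^2_\om}\|\psi\|_{H^1_\om}.
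\end{equation}
If $\psi$ has compact support on $\tSi_s$, then on that slice
\begin{equation}\label{eq:sup}
r\|\psi\|_{L^4_\om}^2\les E[\psi](s),\qquad r|\psi|^2\les E[\Om^{\leq1}\psi](s).
\end{equation}
\end{Lem}
\begin{proof}
The embedding $W^{1,1}_\om\subset L^2_\om$, applied to $\psi^3$, gives $\|\psi\|^3_{L^6_\om}\les\|\psi\|^2_{L^4_\om}\|\psi\|_{H^1_\om}$. Since $\big|\frac{d}{dr}\|\psi\|^4_{L^4_\om}\big|\leq4\|\psi\|^3_{L^6_\om}\|\pa_r\psi\|_{L^2_\om}$, we get \eqref{eq:trace}. For \eqref{eq:sup}, integrate from $r$ to $\infty$ and use $W^{1,4}_\om\subset L^\infty_\om$.
\end{proof}

For an interval $I$, we write $L^{p_1}L^{q_1}(I)$ for $L^{p_1}_{\tv}L^{q_1}_x(\cM\cap\{\tv\in I\})$. The following linear estimate is our external input.

\begin{Prop}[{\cite[Theorem 1.4]{MMTT}}]\label{prop:Str}
Let $\frac1{p_1}+\frac3{q_1}=\frac12$ and $6<q_1<\infty$. For every $I=[s_1,s_2]$,
\[
\|\psi\|_{L^{p_1}L^{q_1}(I)}\les E[\psi](s_1)^{\frac12}+\|\Box_g\psi\|_{L^1L^2(I)} .
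\]
\end{Prop}
For $\Box_g\psi=0$ this is the case $\rho_1=1$ of the cited theorem. The source term is added by Duhamel's formula and Minkowski's inequality, since the metric does not depend on $\tv$.

\section{Spacetime bounds for the solution}

\subsection{The integrated local energy estimate}\label{sec:ILE}
Part (1) of Theorem \ref{thm} is the case $\kappa=1$, $F=0$ of the next result.

\begin{Prop}\label{prop:ILE}
Let $21-8\sqrt6<p<5$. If $\psi$ solves \eqref{eq:gen} and has compact support on each slice, then for $I=[s_1,s_2]$,
\[
\sup_IE[\psi]+\iint_{\tv\in I}\Big(\cW[\psi]+\frac Gr\Big)\dvol\les E[\psi](s_1)+\int_{\tSi_{s_1}}G\,dx+\|F\|^2_{L^1L^2(I)} .
\]
\end{Prop}
\begin{proof}
We take $r_0\geq\frac32$, and omit the terms containing $F$ until the end.

\emph{The bulk term.} Let
\[
f=1-\frac3r,\qquad X=f\pa_*,\qquad q=\frac{(r-2)(2r-3)}{2r^3},\qquad H=\frac{2r-3}{r^4}\,\psi^2\,\pa_* .
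\]
The Hessian of $r$ is $r^{-2}g+rf\,d\om^2$. Hence
\[
\nabla X=\frac3{r^2}\,dr\otimes dr+\frac f{r^2}\,g+rf^2d\om^2,\qquad \Div X=2q+\frac{2f}{r^2},
\]
and the terms $\pa^\alpha\psi\,\pa_\alpha\psi$ cancel in \eqref{eq:div}. The formula $r^2\Div(z\pa_*)=\pa_r(r^2Dz)$ for radial $z$ gives
\[
-r^2\Box_gq=\frac{9r^2-46r+54}{r^4},\qquad
r^2\Div H=\frac{2(2r-3)}{r^2}\,\psi\,\pa_*\psi-\frac{2r^2-14r+18}{r^4}\,\psi^2 .
\]
Completing the square, we find
\begin{equation}\label{eq:bulk}
\begin{split}
r^2\Div\big(P[X,q]+H\big)={}&3\Big(\pa_*\psi+\frac{2r-3}{3r^2}\psi\Big)^2+\frac{7r^2-30r+36}{6r^4}\,\psi^2+rf^2|\nabb\psi|^2\\
&+\frac{(p-1)(r-2)(2r-3)-4(r-3)}{2r}\,G .
\end{split}
\end{equation}
The polynomial $7r^2-30r+36$ has no real root. The numerator of the last term is positive for $\frac32\leq r\leq3$, because $(r-2)(2r-3)$ is at least $-\frac18$ on $[\frac32,2]$ and is positive for $r>2$. It is also positive for $r>3$, because
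\[
(r-2)(2r-3)-(5+2\sqrt6)(r-3)=\big(\sqrt2(r-3)-\sqrt3\big)^2,\qquad p-1>20-8\sqrt6=\frac4{5+2\sqrt6}.
\]
So \eqref{eq:bulk} controls $(\pa_*\psi)^2+r^{-2}\psi^2+rf^2|\nabb\psi|^2+rG$.

Next add $\delta_1P[0,-Df^2r^{-2}]$. By \eqref{eq:lag}, for small $\delta_1>0$ this adds control of $f^2(T\psi)^2$, and its other terms are absorbed. It remains to control $Y\psi$ near the horizon. From \eqref{eq:div},
\[
\Div P[Y,0]=\frac{r-1}{r^2}(Y\psi)^2-\frac2r\,T\psi\,Y\psi+\frac2rG .
\]
Let $\xi(r)\geq0$ equal $1$ for $r\leq\frac94$ and $0$ for $r\geq\frac52$, and add $\delta_2P[\xi Y,0]$. On $\frac94\leq r\leq\frac52$ all derivatives are already controlled, so for small $\delta_2>0$ the errors are absorbed. Multiples of the Killing field $T$ do not change the divergence. Thus, for any constant $\Lambda\geq0$,
\[
J=P\big[N+\Lambda T,\ q-\delta_1Df^2r^{-2}\big]+H,\qquad N=2T+X+\delta_2\xi Y,
\]
satisfies $\Div J\gtrsim\cW[\psi]+r^{-1}G$, with a constant independent of $\Lambda$ and $r_0$.

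\emph{The boundary terms.} We have $g(N,N)=-(2+f)\big((2-f)D+2\delta_2\xi\big)$. So $N$ is future directed and uniformly timelike on $r\geq r_0$ when $r_0$ is near $2$. The energy density of $T$ on $\tSi_s$ is at least $\frac12D(\pa_r\psi)^2$, and the remaining terms of $J^{\tv}$ are $O(r^{-1}|\psi||\pa\psi|+r^{-2}\psi^2)$. Hence
\[
-J^{\tv}\geq c\big(|\pa\psi|^2+G\big)+\frac\Lambda2D(\pa_r\psi)^2-C_1r^{-2}\psi^2,
\]
with $c,C_1>0$ independent of $\Lambda$ and $r_0$. Hardy's inequality gives
\[
\frac14\int_{r_0}^\infty\psi^2dr\leq\int_{r_0}^\infty(r-r_0)^2(\pa_r\psi)^2dr\leq\int_{r_0}^\infty(D+2-r_0)(\pa_r\psi)^2r^2dr .
\]
Take $\Lambda=8(C_1+1)$ and $2-r_0\leq c/\Lambda$. Then $-\int_{\tSi_s}J^{\tv}dx$ is comparable to $E[\psi](s)+\int_{\tSi_s}G\,dx$.

The outward flux density on $r=r_0$ is $J^r$. If $r_0$ is near $2$, then $N+\Lambda T$ is uniformly timelike there, while $\pa_*$ is causal and future directed. So $\mathbb T(N+\Lambda T,\pa_*)\gtrsim(\pa_*\psi)^2$. All other terms of $J^r$ contain a factor $D$ and are $O(2-r_0)\big(\psi^2+(\pa_*\psi)^2\big)$. Therefore $J^r\geq-C(2-r_0)\psi^2$. Since $\psi(r_0)^2\les\int_{r_0}^{r_0+1}\cW[\psi]\,dr$, this is absorbed by the bulk term once $2-r_0$ is small enough. This fixes $r_0$.

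Finally, the terms containing $F$ contribute at most $C\|F\|_{L^1L^2(I)}\sup_IE[\psi]^{1/2}$. The divergence theorem and Young's inequality conclude the proof.
\end{proof}

\subsection{The $r$-weighted energy estimate}
From now on $\frac{1+\sqrt{17}}2<p<5$. Let $R^*=r^*(R)$. Fix a smooth function $h(r)$ with $h=0$ for $r\leq4$, $h=r^*-R^*$ for $r\geq5$, and $-R^*\leq h\leq0$ in between. Define
\[
\sigma=\tv-h(r).
\]
Thus $\sigma=\tv$ for $r\leq4$ and $\sigma=2u+R^*$ for $r\geq5$. By finite speed of propagation, $\phi$ vanishes where $r\geq R$ and $\sigma\leq0$. In particular $\sigma\geq0$ on the support of $\phi$. Put
\[
\cN[\psi](\tau)=\sup_s\int_{\tSi_s\cap\{\sigma\geq\tau\}}\Big(|\pa\psi|^2+\frac{|\psi|^2}{r^2}\Big)dx+\iint_{\cM\cap\{\sigma\geq\tau\}}\cW[\psi]\dvol ,
\]
and write $\cN[\psi]$ for the same quantity without the restriction on $\sigma$.

For $r\geq R$ we use the coordinates $(\sigma,r,\om)$, and a prime on a field denotes $\pa_r$ at fixed $\sigma$. Then $d\mathrm{vol}=r^2dr\,d\om\,d\sigma$ and
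\begin{equation}\label{eq:out}
-r\Box_g\psi=2\pa_\sigma(r\psi)'-\big(D(r\psi)'\big)'-r^{-2}\Delta_\om(r\psi)+2r^{-3}(r\psi).
\end{equation}
Let $\eta(r)$ be smooth and nondecreasing, equal to $0$ for $r\leq R$ and to $1$ for $r\geq R+1$. Given $\psi$, set $\Psi=\eta r\psi$. On each outgoing cone $\{\sigma=\mathrm{const}\}$ define
\[
A_\ga[\psi](\sigma)=\int_R^\infty r^\ga\|\Psi'\|^2_{L^2_\om}\,dr,\qquad
B_\ga[\psi](\sigma)=A_{\ga-1}[\psi](\sigma)+\int_R^\infty r^{\ga-3}\|\Psi\|^2_{H^1_\om}\,dr .
\]

\begin{Lem}\label{lem:rp}
Let $1\leq\ga<2$ and $0\leq\tau\leq\tau'$. Restrict all integrals over cones to $v\leq v_0$. Then, with $c,C>0$ independent of $v_0$,
\[
A_\ga(\tau')+c\int_\tau^{\tau'}B_\ga\,d\sigma\leq A_\ga(\tau)+C\cN[\psi](\tau)-\int_\tau^{\tau'}\!\!\iint\eta\,r^{\ga+1}\Psi'\,\Box_g\psi\,dr\,d\om\,d\sigma .
\]
\end{Lem}
\begin{proof}
Apply \eqref{eq:out} to $\eta\psi$ and multiply by $r^\ga\Psi'$. Up to a divergence on the sphere,
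\begin{align*}
-r^{\ga+1}\Psi'\,\Box_g(\eta\psi)={}&\pa_\sigma\big(r^\ga|\Psi'|^2\big)+\frac12\big(\Theta-Dr^\ga|\Psi'|^2\big)'\\
&+\frac12\Big(\ga D-\frac2r\Big)r^{\ga-1}|\Psi'|^2+\frac{2-\ga}2r^{\ga-3}|\nabla_\om\Psi|^2+(3-\ga)r^{\ga-4}|\Psi|^2,
\end{align*}
where $\Theta=r^{\ga-2}|\nabla_\om\Psi|^2+2r^{\ga-3}|\Psi|^2$. Integrate over $\{\tau\leq\sigma\leq\tau',\ r\geq R,\ v\leq v_0\}$. There is no boundary term at $r=R$. Since $2\,dv=d\sigma+2D^{-1}dr$, the flux through $v=v_0$ is a positive multiple of $\Theta$ and can be dropped.

For $r\geq5$ we have $\ga D-\frac2r\geq\frac15$. As $\Psi(R)=0$ and $\ga<2$, Hardy's inequality gives $\int_R^{r_1}r^{\ga-3}|\Psi|^2dr\les\int_R^{r_1}r^{\ga-1}|\Psi'|^2dr$ for every $r_1$. So the second line of the identity controls $B_\ga$. Finally, $[\Box_g,\eta]\psi$ is supported in $R\leq r\leq R+1$, where its product with $\Psi'$ is $O(\cW[\psi])$.
\end{proof}

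\subsection{A bound on the outgoing cones}
Fix an exponent $a$ with
\begin{equation}\label{eq:a}
\max\Big\{3,\ p-1,\ \frac8p\Big\}<a<\min\{4,\ 2(p-1)\}.
\end{equation}
This is possible because $\frac52<p<5$ and $p(p-1)>4$. Then fix $\ep\in(0,a-3)$ so small that
\[
\ga_0:=\frac{8+2\ep}{a}-1\leq p-1 .
\]
Note that $1<\ga_0<2$.

\begin{Prop}\label{prop:cone}
There is a function $b\geq0$ with $\int_0^\infty b\,d\sigma\les1$ such that
\begin{equation}\label{eq:cone}
\|\phi(\sigma,r,\cdot)\|_{L^4_\om}^a\les r^{-3-\ep}\,b(\sigma),\qquad r\geq R+1,\quad\sigma\geq0 .
\end{equation}
\end{Prop}
\begin{proof}
Apply Lemma \ref{lem:rp} to $\phi$ with $\ga=\ga_0$ and $\tau=0$. With $\Phi=\eta r\phi$ and $G=\frac1{p+1}|\phi|^{p+1}$,
\[
\eta\,r^{\ga_0+1}\Phi'\,\Box_g\phi=\big(\eta^2r^{\ga_0+2}G\big)'+\big((p-1-\ga_0)\eta^2+(p-1)r\eta\eta'\big)r^{\ga_0+1}G .
\]
This has a nonnegative integral over every $[R,r_1]$, so the nonlinear term can be dropped. Also $A_{\ga_0}(0)=0$, and $\cN[\phi]\les1$ by Proposition \ref{prop:ILE}. Letting $v_0\to\infty$ and putting $b=B_{\ga_0}[\phi]$, we obtain
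\[
\sup_{\sigma\geq0}A_{\ga_0}+\int_0^\infty b\,d\sigma\les1 .
\]
Let $\theta=\frac4a-1\in(0,1)$. H\"older's inequality gives $A_{\ga_0-\theta}\leq A_{\ga_0}^{1-\theta}A_{\ga_0-1}^\theta\les b^\theta$. Put
\[
\beta=\frac{3+\theta}2-\ga_0=\frac2a(a-3-\ep)>0 .
\]
We integrate \eqref{eq:trace} along the cone from $r=R$, where $\Phi=0$, and apply Cauchy-Schwarz:
\[
\|\Phi(r)\|_{L^4_\om}^2\les\int_R^r\|\Phi'\|_{L^2_\om}\|\Phi\|_{H^1_\om}\,dr_1\leq r^\beta A_{\ga_0-\theta}^{\frac12}\,b^{\frac12}\les r^\beta b^{\frac2a}.
\]
Raising this to the power $\frac a2$ gives \eqref{eq:cone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}(2)]
Take $k_0=\frac a{p-1}$, which lies in $(1,2)$ by \eqref{eq:a}. Since $a<4$, \eqref{eq:cone} bounds the integral of $|\phi|^a$ over $r\geq R+1$ by $C\int b\,d\sigma\int_R^\infty r^{-1-\ep}dr\les1$. For $r\leq R+1$, note that $a<\frac12\big(4+2(p-1)\big)=p+1$. So $|\phi|^a\leq|\phi|^2+|\phi|^{p+1}$, and part (1) applies.
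\end{proof}

\section{Higher order energy estimates}

\subsection{Uniform bounds for the angular derivatives}
Let $V=|\phi|^{p-1}$.

\begin{Lem}\label{lem:comm}
There is $C_0=C_0(p)$ such that $\psi=\Om^{\leq k}\phi$, $k\leq2$, satisfies on each sphere
\[
\|\Box_g\psi\|_{L^2_\om}\leq C_0\|V\psi\|_{L^2_\om}.
\]
\end{Lem}
\begin{proof}
We have $\Box_g\phi=V\phi$, $\Box_g\Om_i\phi=pV\Om_i\phi$ and
\[
\Box_g\Om_i\Om_j\phi=pV\Om_i\Om_j\phi+p(p-1)|\phi|^{p-3}\phi\,\Om_i\phi\,\Om_j\phi .
\]
So it suffices to bound $I=\int|\phi|^{2p-4}(\Om_i\phi)^4d\om$. Since $\Om_i\big(|\phi|^{2p-4}\phi\big)=(2p-3)|\phi|^{2p-4}\Om_i\phi$, an integration by parts gives
\[
I=-\frac3{2p-3}\int|\phi|^{2p-4}\phi\,(\Om_i\phi)^2\,\Om_i^2\phi\,d\om\leq\frac3{2p-3}\,I^{\frac12}\,\|V\Om_i^2\phi\|_{L^2_\om}.\qedhere
\]
\end{proof}

\begin{Prop}\label{prop:lin}
Let $\psi$ have locally bounded energy and compact support on each slice. If
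\[
\|\Box_g\psi-F\|_{L^2_\om}\leq C_0\|V\psi\|_{L^2_\om}
\]
on each sphere, then $\cN[\psi]\les E[\psi](0)+\|F\|^2_{L^1L^2([0,\infty))}$.
\end{Prop}
\begin{proof}
Let $\alpha=\frac{a(5-p)}{8-a}$. From $a<2(p-1)$ we get $0<\alpha<\frac a2<p-1$. Define $p_1,q_1\in(0,\infty)$ by
\[
\frac\alpha a+\frac{p-\alpha}{p_1}=1,\qquad\frac\alpha a+\frac{p-\alpha}{q_1}=\frac12 .
\]
The choice of $\alpha$ gives $\frac1{p_1}+\frac3{q_1}=\frac12$, so Proposition \ref{prop:Str} applies to $S=L^{p_1}L^{q_1}$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\|V\psi\|_{L^1L^2(I)}\leq\|\phi\|^\alpha_{L^aL^a(I)}\,\|\phi\|_{S(I)}^{p-1-\alpha}\,\|\psi\|_{S(I)} .
\end{equation}
Given $\delta>0$, part (2) lets us divide $[0,\infty)$ into $O_\delta(1)$ intervals on which $\|\phi\|^\alpha_{L^aL^a}\leq\delta$. Let $I=[s_1,s_2]$ lie in one of them. As $V$ is bounded on bounded time intervals, Proposition \ref{prop:Str} shows that the norms in $S(I)$ below are finite.

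Propositions \ref{prop:Str} and \ref{prop:ILE}, and \eqref{eq:holder} with $\psi=\phi$, give
\[
\|\phi\|_{S(I)}\leq C\big(\cE_0^{\frac12}+\delta\|\phi\|_{S(I)}^{p-\alpha}\big).
\]
If $\delta$ is small in terms of $\cE_0$, continuity in $s_2$ yields $\|\phi\|_{S(I)}\leq2C\cE_0^{1/2}$. Thus \eqref{eq:holder} becomes $\|V\psi\|_{L^1L^2(I)}\les\delta\|\psi\|_{S(I)}$. The same two propositions, now with $\kappa=0$, give
\[
\sup_IE[\psi]+\iint_{\tv\in I}\cW[\psi]\dvol+\|\psi\|^2_{S(I)}\les E[\psi](s_1)+\|F\|^2_{L^1L^2(I)}+\delta^2\|\psi\|^2_{S(I)} .
\]
Fix $\delta$ so small that the last term is absorbed, and iterate over the finitely many intervals.
\end{proof}

Write $\cN_k(\tau)=\cN[\Om^{\leq k}\phi](\tau)$, a nonincreasing function of $\tau$. The last two results, with $F=0$, and \eqref{eq:sup} show that
\begin{equation}\label{eq:bdd}
\cN_k(\tau)\leq\cN[\Om^{\leq k}\phi]\les\cE_k\quad(k=1,2),\qquad\|\phi\|_{L^\infty(\cM)}\les K .
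\end{equation}

\subsection{The $r$-weighted estimate for the angular derivatives}

\begin{Prop}\label{prop:rp}
Let $\psi=\Om^{\leq k}\phi$ with $k=1$ or $2$. For $1\leq\ga<2$ and $\tau\geq0$,
\begin{equation}\label{eq:rp}
\sup_{\sigma\geq\tau}A_\ga+\int_\tau^\infty A_{\ga-1}\,d\sigma\les A_\ga(\tau)+K\cN_k(\tau).
\end{equation}
In particular, taking $\tau=0$,
\begin{equation}\label{eq:rp0}
\sup_{\sigma\geq0}A_\ga+\int_0^\infty A_{\ga-1}\,d\sigma\les K\cE_2 .
\end{equation}
\end{Prop}
\begin{proof}
We estimate the source term in Lemma \ref{lem:rp}. We keep the restriction $v\leq v_0$, so that all quantities are finite. By Lemma \ref{lem:comm} and \eqref{eq:bdd}, the region $R\leq r\leq R+1$ contributes $O(K\cN_k(\tau))$. For $r\geq R+1$, we also use H\"older's inequality, \eqref{eq:cone} and the embedding $H^1_\om\subset L^{8/(4-a)}_\om$ to get
\[
\|r\Box_g\psi\|^2_{L^2_\om}\les\|\phi\|_{L^\infty}^{2(p-1)-a}\,\|\phi\|_{L^4_\om}^a\,\|\Psi\|^2_{L^{8/(4-a)}_\om}\les Kr^{-3-\ep}\,b(\sigma)\,\|\Psi\|^2_{H^1_\om}.
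\]
By Cauchy-Schwarz and $\int b\,d\sigma\les1$, this region contributes at most
\[
\frac14\sup_{\sigma\geq\tau}A_\ga+CK\int_\tau^\infty\!\!\int_{R+1}^\infty r^{\ga-3-\ep}\|\Psi\|^2_{H^1_\om}\,dr\,d\sigma .
\]
Split the last term at $r=\rho$, where $\rho^\ep=4CK/c$ and $c$ is the constant in Lemma \ref{lem:rp}. The part $r\geq\rho$ is at most $\frac c4\int_\tau^\infty B_\ga\,d\sigma$. The part $r\leq\rho$ is $O(K\rho^3\cN_k(\tau))$, because $\|\psi\|^2_{H^1_\om}\les r^4\int\cW[\psi]\,d\om$ for $r\geq R$. Now $K\rho^3$ is again bounded by a constant times a power of $1+\cE_1$. Absorbing the terms with $A_\ga$ and $B_\ga$ and letting $v_0\to\infty$ proves \eqref{eq:rp}. Estimate \eqref{eq:rp0} follows from $A_\ga(0)=0$ and \eqref{eq:bdd}.
\end{proof}

\section{Energy decay}

In this section $\psi=\Om^{\leq1}\phi$. We first remove the degeneracy of $\cW$ at the photon sphere.

\begin{Lem}\label{lem:trap}
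For $\tau\geq0$,
\[
\iint_{\cM\cap\{\sigma\geq\tau,\ r\leq R+1\}}\big(|\pa\psi|^2+|\psi|^2\big)\dvol\les K\sqrt{\cE_2\,\cN_1(\tau)} .
\]
\end{Lem}
\begin{proof}
By \eqref{eq:bdd}, $\cN_1(\tau)\les\sqrt{\cE_2\,\cN_1(\tau)}$. So we need only bound $\nabb\psi$ and $T\psi$ near $r=3$, where $\sigma=\tv$. Let $z(r)\geq0$ be supported in $(\frac52,\frac72)$ and equal to $1$ near $r=3$. Then
\[
\int z|\Om_i\psi|^2dr=-\int(r-3)\big(z'|\Om_i\psi|^2+2z\,\Om_i\psi\cdot\pa_r\Om_i\psi\big)dr .
\]
On the support of $z$ we have $|(r-3)\Om_i\psi|^2\les\cW[\psi]$ and $|\pa_r\Om_i\psi|^2\les\cW[\Om^{\leq2}\phi]$, and $z'$ vanishes near $r=3$. Therefore
\[
\iint_{\sigma\geq\tau}z|\nabb\psi|^2\dvol\les\cN_1(\tau)+\sqrt{\cN_1(\tau)\,\cN_2(\tau)}\les\sqrt{\cE_2\,\cN_1(\tau)} .
\]
Next integrate \eqref{eq:lag} over $\tau\leq\tv\leq s$ and let $s\to\infty$. The boundary terms are $O(\cN_1(\tau))$, and $|\Box_g\psi|\les K|\psi|$ by \eqref{eq:bdd}. Hence
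\[
\iint_{\sigma\geq\tau}z|T\psi|^2\dvol\les\iint_{\sigma\geq\tau}z|\nabb\psi|^2\dvol+K\cN_1(\tau).\qedhere
\]
\end{proof}

Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\chi_\tau=\chi(\sigma/\tau)$ and $\tau_0=2R^*$.

\begin{Prop}\label{prop:decay}
For $1<\ga<2$ and $\tau\geq\tau_0$, we have $\cN[\chi_\tau\psi]\les K\cE_2\,\tau^{-\ga}$.
\end{Prop}
\begin{proof}
The function $\chi_\tau\psi$ has zero initial data. Since $\chi_\tau$ is constant on spheres, Lemma \ref{lem:comm} shows that Proposition \ref{prop:lin} applies to $\chi_\tau\psi$ with $F=[\Box_g,\chi_\tau]\psi$. This commutator is supported in $\tau\leq\sigma\leq2\tau$, where $\frac\tau2\leq\tv\les\tau+r$. For $r\leq R+1$ it is $O\big(\tau^{-1}(|\pa\psi|+|\psi|)\big)$. For $r\geq R+1$, \eqref{eq:out} gives $|F|\les(\tau r)^{-1}|\Psi'|$. By Cauchy-Schwarz in $\tv$,
\begin{align*}
\cN[\chi_\tau\psi]&\les\|F\|^2_{L^1L^2}\les\tau^{1-\ga}\iint(\tau+r)^\ga|F|^2\dvol\\
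&\les\frac1\tau\iint_{\sigma\geq\tau,\ r\leq R+1}\big(|\pa\psi|^2+|\psi|^2\big)\dvol+\frac1\tau\int_\tau^{2\tau}A_0\,d\sigma+\tau^{-\ga}\sup_{\sigma\geq0}A_\ga .
\end{align*}
Lemma \ref{lem:trap} bounds the first term and \eqref{eq:rp0} the third. For the second, apply \eqref{eq:rp} with weight $1$ from each starting time in $[\frac\tau2,\tau]$, and average. Since $r\leq\tau^{1-\ga}r^\ga+\tau^{2-\ga}r^{\ga-1}$, \eqref{eq:rp0} gives
\[
\int_\tau^{2\tau}A_0\,d\sigma\les\frac1\tau\int_{\tau/2}^\tau A_1\,d\sigma+K\cN_1(\tau/2)\les K\cE_2\,\tau^{1-\ga}+K\cN_1(\tau/2).
\]
Using $\cN_1\les\sqrt{\cE_2\,\cN_1}$ once more, we arrive at
\begin{equation}\label{eq:rec}
\cN_1(2\tau)\leq\cN[\chi_\tau\psi]\les K\Big(\cE_2\,\tau^{-\ga}+\tau^{-1}\sqrt{\cE_2\,\cN_1(\tau/2)}\Big),\qquad\tau\geq\tau_0 .
\end{equation}
For any $\tau_1>0$, the number $m=\sup_{0\leq\tau\leq\tau_1}\tau^\ga\cN_1(\tau)$ is finite. Multiply \eqref{eq:rec} by $\tau^\ga$, note that $\tau^{\ga/2-1}\leq1$, and use \eqref{eq:bdd} for times up to $2\tau_0$. This gives $m\les K\big(\cE_2+\sqrt{\cE_2m}\big)$, and so $m\les K\cE_2$, uniformly in $\tau_1$. Inserting $\cN_1(\tau/2)\les K\cE_2\,\tau^{-\ga}$ in \eqref{eq:rec} proves the proposition.
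\end{proof}

\section{Pointwise decay of the solution}

\begin{proof}[Proof of Theorem \ref{thm}(3)]
Given $\ga\in(1,2)$, choose $\ga_1\in(\ga,2)$ and define $\delta\in(0,1)$ by $(1-\delta)(\ga_1-1)=\ga-1$. It suffices to consider points with $\sigma\geq0$. If $\sigma\geq2\tau_0$, we apply \eqref{eq:sup} to $\chi_\tau\phi$ and its angular derivatives with $\tau=\sigma/2$, and use Proposition \ref{prop:decay} with exponent $\ga_1$. If $\sigma\leq2\tau_0$, we use \eqref{eq:sup} and \eqref{eq:bdd}. In both cases
\begin{equation}\label{eq:inner}
|\phi|+\|\phi\|_{H^1_\om}\les K\sqrt{\cE_2}\;r^{-\frac12}(1+\sigma)^{-\frac{\ga_1}2}.
\end{equation}
For $r\leq5$ we have $\sigma\geq\tv$, so this is the required bound. For $r>5$ we have $1+|u|\les1+\sigma$ and $0<v\les1+\sigma+r$. Thus \eqref{eq:inner} also suffices when $5<r\leq\rho:=R+1+\sigma$.

Now let $r\geq\rho$, so that $v\les r$, and recall that $\Phi=\eta r\phi$. We integrate along the cone, from $\rho$ for the first norm below and from $R$ for the second. By \eqref{eq:inner} and \eqref{eq:rp0},
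\begin{align*}
\|\Phi(r)\|_{H^1_\om}&\les\|\Phi(\rho)\|_{H^1_\om}+\rho^{\frac{1-\ga_1}2}A_{\ga_1}[\Om^{\leq1}\phi]^{\frac12}\les K\sqrt{\cE_2}\,(1+\sigma)^{\frac{1-\ga_1}2},\\
\|\Phi(r)\|_{H^2_\om}&\les A_{\ga_1}[\Om^{\leq2}\phi]^{\frac12}\les K\sqrt{\cE_2}.
\end{align*}
Since $H^{1+\delta}_\om\subset L^\infty_\om$, interpolation gives
\[
r|\phi|\les\|\Phi\|_{H^1_\om}^{1-\delta}\,\|\Phi\|_{H^2_\om}^{\delta}\les K\sqrt{\cE_2}\,(1+|u|)^{-\frac{\ga-1}2}.
\]
As $r^{-1}\les(rv)^{-1/2}$ in this region, the proof is complete.
\end{proof}

\end{document}
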